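# Sharp non-vanishing for the kappa ring of $\mathcal M_{g,1}$.

Claude

*Autonomous unpublished manuscript*

Faber showed that $\kappa_{g-2}\neq0$ on $\mathcal M_g$ by integrating it against $\lambda_{g-1}\lambda_g$ (arXiv:math/9711219). The same integral defines a pairing on the tautological ring. Pixton has recently shown that this pairing is degenerate for $g=25$ (arXiv:2609.15949), and we know of no formula for its kernel or its rank. Here we determine both, in every genus and every degree, on the ring generated by the Arbarello–Cornalba kappa classes of $\mathcal M_{g,1}$. We deduce that these classes satisfy no relation in degree at most $g/2$, and we prove that this bound is exact. On $\mathcal M_g$ the corresponding bound is $g/3$ (Morita, Ionel, Boldsen), and homological stability gives no more on $\mathcal M_{g,1}$. The proof combines Faber's intersection number formula with a quadratic transformation of the hypergeometric function.

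The closest earlier results are Pandharipande's determination of the kappa ring for pointed curves of compact type (Acta Math. 208 (2012)) and the study of socle pairings by Janda and Pixton (arXiv:1304.0026). We fall short of the main open problem, the completeness of the Faber–Zagier relations (see Kong, arXiv:2612.25496, §4.2, for its reported status). In degrees above $(g+1)/2$ we describe the kappa ring only modulo the kernel of the pairing.

Let $g\ge2$ and $N=2g-1$. We work over $\mathbb C$, with rational coefficients. On $\overline{\mathcal M}_{g,1}$ we have the cotangent class $\psi$ and the push-forwards $\kappa_j$ of $\psi_2^{j+1}$ from $\overline{\mathcal M}_{g,2}$. Thus $\kappa_0=N$, and on $\mathcal M_{g,1}$ the class $\kappa_j$ is Mumford's class plus $\psi^j$. The $\kappa_j$ and $\psi$ generate the tautological ring $R^*(\mathcal M_{g,1})$ inside the Chow ring. The *kappa ring* is the subring generated by the $\kappa_j$ alone. Put

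$$\langle\gamma\rangle=\int_{\overline{\mathcal M}_{g,1}}\gamma\,\lambda_{g-1}\lambda_g ,$$

and call a kappa polynomial $\gamma$ *null* if $\langle\gamma\gamma'\rangle=0$ for every polynomial $\gamma'$ in the $\kappa_j$ and $\psi$.

By Lemma 1 of Faber's paper, $\lambda_{g-1}\lambda_g$ vanishes on the normalization of the boundary. By Deligne's mixed Hodge theory, a cohomology class that vanishes on $\mathcal M_{g,1}$ is pushed forward from that normalization. So *every relation on $\mathcal M_{g,1}$, in Chow or in cohomology, is null.*

For a partition $\mu=(\mu_1,\dots,\mu_\ell)$, let $[\mu]$ be the push-forward of $\psi_2^{\mu_1+1}\cdots\psi_{\ell+1}^{\mu_\ell+1}$ from $\overline{\mathcal M}_{g,\ell+1}$. As a kappa polynomial it is given by the standard formula

$$[\mu]=\sum_{\sigma\in S_\ell}\ \prod_{c\text{ a cycle of }\sigma}\kappa_{\sum_{i\in c}\mu_i}. \qquad (1)$$

The $[\mu]$ form a basis of $\mathbb Q[\kappa_1,\kappa_2,\dots]$. Write $(a)_k=a(a+1)\cdots(a+k-1)$, and let $X_k$ be a variable of degree $k$. Then

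$$\iota:\mathbb Q[X_1,X_2,\dots]\to\mathbb Q[\kappa_1,\kappa_2,\dots],\qquad X_{\mu_1}\cdots X_{\mu_\ell}\mapsto \frac{[\mu]}{(N)_\ell},$$

is an isomorphism of graded vector spaces (not of rings). Finally, put

$$K(t)=\sum_{k\ge0}K_kt^k=\sum_{k\ge0}\frac{(\frac14)_k(\frac34)_k}{k!}\,t^k,\qquad h_j=[z^j]\Big(1+\sum_{k\ge1}K_kX_kz^k\Big)^{2-4j}\quad(j\ge1),$$

and

$$H_\mu=\iota(h_{\mu_1}\cdots h_{\mu_\ell}).$$

Since $h_j$ is $(2-4j)K_jX_j$ plus a polynomial in $X_1,\dots,X_{j-1}$, the $H_\mu$ are another basis of the kappa polynomials.

**Theorem.**

(a) *The null kappa polynomials of degree $d$ have as a basis the $H_\mu$, where $\mu$ runs over the partitions of $d$ with at most $2d-g$ parts. In particular, the $H_\mu$ with more than $2d-g$ parts are linearly independent in $H^{2d}(\mathcal M_{g,1})$.*

(b) *The classes $\kappa_1,\dots,\kappa_{\lfloor g/2\rfloor}$ generate the kappa ring of $\mathcal M_{g,1}$, and they satisfy no relation in degree at most $g/2$, even in cohomology. The first relation among $\kappa_1,\kappa_2,\dots$ has degree $\lfloor g/2\rfloor+1$. For odd $g$ it is unique up to a scalar, and is $H_{((g+1)/2)}=0$.*

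We first express the pairing as an order of vanishing. For a power series $\Psi=\sum\Psi_kt^k$, put

$$\{\Psi\}=\sum_{k\ge0}\Psi_k\kappa_k,\qquad \mathcal B\Psi=\sum_{k\ge0}\frac{\Psi_k}{(\frac32)_k}\,x^k,$$

and, if $\Psi_0$ is invertible,

$$e(\Psi)=\Psi_0^{-N}\exp\big(-\{\log(\Psi/\Psi_0)\}\big).$$

Let $Z=1+Z_1t+Z_2t^2+\cdots$ have indeterminate coefficients. For $F\in\mathbb Q[X_1,X_2,\dots]$, let $F_Z\in\mathbb Q[Z_1,Z_2,\dots][[x]]$ be the result of substituting

$$X_k=\mathcal B(t^kZ)/\mathcal BZ .$$

**Lemma 1.** *The kappa polynomial $\iota(F)$ is null if and only if $F_Z$ is divisible by $x^g$.*

*Proof.* Faber's intersection number formula, proved by Getzler–Pandharipande and Givental, and again by Liu–Xu and by Buryak–Shadrin, states that

$$\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_{g-1}\lambda_g=\frac{(2g-3+n)!\,(2g-3)!!}{(2g-2)!\,\prod_i(2k_i-1)!!}\ \langle\psi^{g-1}\rangle \qquad (2)$$

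for positive $k_i$ with sum $g-2+n$. The number $\langle\psi^{g-1}\rangle$ is non-zero by Faber's non-vanishing theorem.

With the convention $(-1)!!=1$, formula (2) remains valid when a single exponent is zero. This follows from the string equation by induction on $n$: if $k_1=0$, then $\sum_{i\ge2}(2k_i-1)=2g-3+n$.

For $a+|\mu|=g-1$ we therefore have

$$\langle\psi^a[\mu]\rangle=c_a\,\frac{(N)_\ell}{\prod_i(\frac32)_{\mu_i}},$$

where $c_a\neq0$ depends only on $a$ and $g$. If $\Psi_0=1$, then (1) and the exponential formula give

$$e(\Psi)=\sum_{\ell\ge0}\frac{(-1)^\ell}{\ell!}\sum_{\mu_1,\dots,\mu_\ell\ge1}\Psi_{\mu_1}\cdots\Psi_{\mu_\ell}\,[\mu]=\iota\Big(\big(1+\textstyle\sum_{k\geq1}\Psi_kX_k\big)^{-N}\Big). \qquad (3)$$

Hence

$$\langle\psi^a\,e(\Psi)\rangle=c_a\,[x^{g-1-a}]\,(\mathcal B\Psi)^{-N}\qquad(0\le a\le g-1). \qquad (4)$$

Apply (4) to the product $\Psi Z$. We have $e(\Psi Z)=e(\Psi)e(Z)$ and

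$$\mathcal B(\Psi Z)=\mathcal BZ\cdot\Big(1+\sum_{k\ge1}\Psi_k\,(X_k)_Z\Big).$$

Comparing coefficients of the monomials in the $\Psi_k$, and using (3), we obtain for every $F$

$$\langle\iota(F)\,e(Z)\,\psi^a\rangle=c_a\,[x^{g-1-a}]\,F_Z\,(\mathcal BZ)^{-N}.$$

By (3), the coefficients of $e(Z)$ span the kappa polynomials. So $\iota(F)$ is null exactly when $F_Z(\mathcal BZ)^{-N}$ has no term of degree less than $g$ in $x$. As $\mathcal BZ$ is a unit, the lemma follows.

**Lemma 2.** *For $j\ge1$,*

$$(h_j)_Z=y_{j-1}\,x^{2j-1}+O(x^{2j}).$$

*Here $y_0=-\frac14$, and for $i\ge1$ the coefficient $y_i$ is a non-zero multiple of $Z_i$ plus a polynomial in $Z_1,\dots,Z_{i-1}$.*

**Lemma 3.** *For $2d>g$, the degree $d$ part of*

$$\{1/K\}\cdot e(K) \qquad (5)$$

*vanishes in $R^d(\mathcal M_{g,1})$. The coefficient of $\kappa_d$ in this relation is negative.*

The three lemmas give the theorem as follows. Let $\mu$ be a partition of $d$ with $\ell$ parts. By Lemma 2, the series $(h_{\mu_1}\cdots h_{\mu_\ell})_Z$ begins with

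$$y_{\mu_1-1}\cdots y_{\mu_\ell-1}\;x^{2d-\ell}.$$

The elements $y_1,y_2,\dots$ are algebraically independent. So for fixed $d$ and $\ell$, these leading coefficients are linearly independent.

Now let $F\neq0$ be homogeneous of degree $d$, and write it as a polynomial in the $h_j$. If $\ell$ is the largest number of factors in any of its monomials, then $F_Z$ has order exactly $2d-\ell$. By Lemma 1, $\iota(F)$ is null if and only if $2d-\ell\ge g$. This is (a).

By (a), no non-zero polynomial of degree $d\le g/2$ is null. For $2d=g+1$, the null polynomials are the multiples of $H_{(d)}$. Lemma 3 gives a non-trivial relation in every degree $d>g/2$, and that relation expresses $\kappa_d$ in terms of $\kappa_1,\dots,\kappa_{d-1}$. This is (b).

For example, take $g=3$ and $d=2$. Both $H_{(2)}$ and the degree $2$ part of (5) are non-zero multiples of $\kappa_1^2-9\kappa_2$.

*Proof of Lemma 2.* Put $M=1+\sum_{k\ge1}K_k(X_k)_Z\,z^k$ and $v=xz$. Since $(\frac32)_{b+k}=(\frac32)_b\,(b+\frac32)_k$, we have, with $Z_0=1$,

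$$\mathcal BZ\cdot M=\sum_{b\ge0}\frac{Z_b\,x^b}{(\frac32)_b}\ {}_2F_1\big(\tfrac14,\tfrac34;\,b+\tfrac32;\,v\big).$$

We use the classical quadratic transformation

$${}_2F_1\Big(\tfrac a2,\tfrac{a+1}2;\,c;\,\frac{4w}{(1+w)^2}\Big)=(1+w)^a\ {}_2F_1(a,\,a-c+1;\,c;\,w)$$

with $a=\frac12$ and $c=b+\frac32$. After the substitution $v=4w/(1+w)^2$ it gives

$$\mathcal BZ\cdot M=(1+w)^{1/2}\,Q,\qquad Q=\sum_{b\ge0}\frac{Z_b\,x^b}{(\frac32)_b}\ {}_2F_1\big(\tfrac12,-b;\,b+\tfrac32;\,w\big). \qquad (6)$$

By definition,

$$(h_j)_Z=x^j\operatorname{Res}_{v=0}\,M^{2-4j}\,v^{-j}\,\frac{dv}{v},\qquad\text{and}\qquad \frac{dv}{v}=\frac{1-w}{1+w}\,\frac{dw}{w}.$$

When (6) is inserted, the total exponent of $1+w$ is $(1-2j)+2j-1=0$. Hence

$$(h_j)_Z=(\mathcal BZ)^{4j-2}\Big(\frac x4\Big)^j\,[w^j]\,(1-w)\,Q^{2-4j}. \qquad (7)$$

The hypergeometric series in (6) terminates: it is a polynomial of degree $b$ in $w$. Thus $Q$ is a power series in $x$ and $r=xw$, with constant term $1$. Setting $x=0$ in this series leaves

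$$Q_0(r)=\sum_{b\ge0}(-1)^b\,\frac{(\frac12)_b}{(\frac32)_{2b}}\,Z_b\,r^b .$$

It follows that

$$[w^i]\,Q^{2-4j}=x^i\,[r^i]\,Q_0^{2-4j}+O(x^{i+1})$$

for all $i$. Only $i=j$ and $i=j-1$ occur in (7). So $(h_j)_Z=y_{j-1}x^{2j-1}+O(x^{2j})$, where

$$y_{j-1}=-4^{-j}\,[r^{j-1}]\,Q_0^{2-4j}.$$

This has the stated form, because $2-4j\ne0$ and each $Z_b$ occurs in $Q_0$ with non-zero coefficient. Lemma 2 is proved.

*Proof of Lemma 3.* We begin with the coefficient of $\kappa_d$, which is

$$[t^d]\big(1/K-N\log K\big).$$

The ratios $K_{k+1}/K_k=k+\frac{3}{16(k+1)}$ are positive and increasing. By Kaluza's theorem on log-convex sequences, $1-1/K$ then has non-negative coefficients. Its linear coefficient is positive, so $\log K=\sum_{m\ge1}(1-1/K)^m/m$ has positive coefficients in all positive degrees. The coefficient of $\kappa_d$ is therefore negative.

For the vanishing we use Pixton's relations (arXiv:1207.1918). They were proved in cohomology by Pandharipande, Pixton and Zvonkine (J. Amer. Math. Soc. 28 (2015)) and in Chow by Janda (Algebr. Geom. 4 (2017)). To state their restriction to $\mathcal M_{g,1}$, put

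$$A(T)=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\,T^k,\qquad B(T)=\sum_{k\ge0}\frac{(6k)!}{(3k)!\,(2k)!}\,\frac{6k+1}{6k-1}\,T^k,$$

and $\phi_{3i}=T^iA$, $\phi_{3i+1}=T^iB$. All indices of $\phi$ below are $\not\equiv2\pmod3$. Let $R_{\sigma,a}$ be the coefficient of $p^\sigma=\prod p_{\sigma_i}$ in the degree $d$ part of

$$e\Big(A+\sum_{i\ge1}p_i\phi_i\Big)\cdot\phi_a(\psi).$$

The relations say that

$$R_{\sigma,a}=0\ \text{ in } R^d(\mathcal M_{g,1})\quad\text{if}\quad 3d-g-1-|\sigma|-a\in\{0,2,4,\dots\}. \qquad (8)$$

We pass from (8) to (5) by cancelling poles in a family of quartic polynomials. The method is Janda's ("Frobenius manifolds near the discriminant and relations in the tautological ring"); we carry it out in the case that we need.

Let $f=\frac12\zeta^4+\alpha\zeta^2+\beta\zeta$. At a non-degenerate critical point $P$, choose a coordinate $y$ with $f=f(P)+y^2/2$. For a holomorphic $1$-form $\omega$ near $P$, define the saddle point expansion

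$$I_P(\omega)=\sum_{k\ge0}(2k-1)!!\;t^k\,[y^{2k}]\,\frac{\omega}{dy}.$$

It satisfies $I_P(\varphi\,df)=t\,I_P(d\varphi)$ for every holomorphic function $\varphi$. For small $\epsilon$, let $W_P$ be the degree $d$ part of

$$e\big(I_P((1+\epsilon\zeta)\,d\zeta)\big)\cdot I_P(\zeta\,d\zeta)\big|_{t=\psi}.$$

Replacing $y$ by $-y$ changes the sign of $I_P$. As $N$ is odd, $W_P$ is unchanged. Let $W(\alpha,\beta)$ be the coefficient of $\epsilon$ in the sum of the $W_P$ over the three critical points. Off the discriminant of $f'$, this is a holomorphic function with values in $R^d(\mathcal M_{g,1})\otimes\mathbb C$.

We claim that $W$ extends holomorphically to $\mathbb C^2$. At a point of the discriminant other than the origin, exactly two critical points merge. Near them there is a coordinate $\xi$, depending holomorphically on $(\alpha,\beta)$, in which

$$f=f_0+\tfrac13\xi^3-\tau\xi$$

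with $f_0$ and $\tau$ holomorphic in $(\alpha,\beta)$. This is the normal form of Chester, Friedman and Ursell. Write $\tau=s^2$, so that the two critical points are $\xi=\pm s$. Expanding the Gaussian integrals gives the Airy series

$$I_s(d\xi)=(2s)^{-1/2}A(T),\qquad I_s(\xi\,d\xi)=-s\,(2s)^{-1/2}B(T),\qquad T=\frac{t}{576\,s^3}.$$

Given a form $\omega$ depending holomorphically on the parameters, divide repeatedly by $\xi^2-\tau$ and use $I_P(\varphi\,df)=t\,I_P(d\varphi)$. This yields

$$I_{\pm s}(\omega)=U(t)\,I_{\pm s}(d\xi)+V(t)\,I_{\pm s}(\xi\,d\xi),$$

where the series $U$ and $V$ have holomorphic coefficients and are the same for both signs. Since $t=576s^3T$, we get

$$I_s((1+\epsilon\zeta)\,d\zeta)=(2s)^{-1/2}\,u\,\Big(A+\sum_{i\ge1}p_i\,s^i\phi_i\Big)(T),\qquad I_s(\zeta\,d\zeta)=(2s)^{-1/2}\sum_{a\ge0}q_a\,s^a\phi_a(T).$$

Here $u$, $p_i$, $q_a$ are holomorphic in $(\alpha,\beta,\epsilon)$, and $u$ does not vanish. Therefore

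$$W_s=\frac{2^{g-1}}{576^d\,u^N}\sum_{\sigma,a}p^\sigma q_a\;s^{\,g-1-3d+|\sigma|+a}\,R_{\sigma,a}.$$

The sum converges for small $s\neq0$. Apart from the factor $s^{g-1-3d}$, it is the expansion of a rational function of finitely many $p_is^i$ and $q_as^a$, whose denominator is a power of $1-p_1s$.

In $W_s+W_{-s}$ the odd powers of $s$ cancel. The negative even powers are exactly those for which (8) applies. So $W_s+W_{-s}$ is holomorphic, as is the contribution of the third critical point. Thus $W$ is holomorphic away from the origin, and by Hartogs' theorem it is holomorphic there as well. This proves the claim.

Under $(\zeta,\alpha,\beta)\mapsto(\rho\zeta,\rho^2\alpha,\rho^3\beta)$, the series $I_P(\zeta^md\zeta)(t)$ becomes $\rho^{m-1}I_P(\zeta^md\zeta)(t/\rho^4)$. Hence

$$W(\rho^2\alpha,\rho^3\beta)=\rho^{N+1-4d}\,W(\alpha,\beta)=\rho^{2g-4d}\,W(\alpha,\beta).$$

For $2d>g$ the exponent is negative. Letting $\rho\to0$ shows that $W$ vanishes identically.

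It remains to evaluate $W$ at $(\alpha,\beta)=(-1,0)$, where $f=\frac12(\zeta^2-1)^2-\frac12$. At $P=0$ we have $I_P(\zeta\,d\zeta)=0$ by parity. At $P=\pm1$ we take $y=\zeta^2-1$. Then $\zeta\,d\zeta=\frac12dy$ and $d\zeta=\pm\frac12(1+y)^{-1/2}dy$, so

$$I_{\pm1}(\zeta\,d\zeta)=\tfrac12,\qquad I_{\pm1}(d\zeta)=\pm\tfrac12K(2t).$$

The coefficient of $\epsilon$ in $e(\Psi+\epsilon\Psi')$ is $-\{\Psi'/\Psi\}\,e(\Psi)$ for any two series $\Psi,\Psi'$ with $\Psi_0\ne0$. As $N$ is odd, the two points contribute equally, and $W(-1,0)$ is $-2^{N+d}$ times the degree $d$ part of (5). This completes the proof of Lemma 3 and of the theorem.

We end with two consequences. First, put $m=g-1-d$, with $0\le m\le g-1$. Subtracting $1$ from every part identifies the partitions of $d$ having more than $2d-g$ parts with the partitions $\nu$ such that

$$|\nu|\le m\qquad\text{and}\qquad|\nu|+\ell(\nu)\le g-1-m,$$

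where $\ell(\nu)$ is the number of parts. By (a) and the symmetry of the pairing, the number of such $\nu$ is a lower bound for $\dim R^m(\mathcal M_{g,1})$. If $3m\le g-1$, every $\nu$ with $|\nu|\le m$ qualifies. Then pairing with kappa polynomials detects every non-zero polynomial of degree $m$ in the $\kappa_j$ and $\psi$. This recovers their independence in that range without homological stability.

Second, the non-vanishing holds with any number $n\ge1$ of marked points. The class $\psi_2\cdots\psi_n\lambda_{g-1}\lambda_g$, used by Buryak, Shadrin and Zvonkine, vanishes on the boundary of $\overline{\mathcal M}_{g,n}$: a rational tail with $k$ markings has $k-2$ moduli and carries at least $k-1$ of the cotangent classes. If we integrate against this class, then (2) gives (4) with $\psi=\psi_1$ and $N=2g-2+n$. Lemmas 1 and 2 apply unchanged. So the $H_\mu$ of degree $d$ with more than $2d-g$ parts are linearly independent in $H^{2d}(\mathcal M_{g,n})$, and the kappa classes of $\mathcal M_{g,n}$ satisfy no relation in degree at most $g/2$.
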